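\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsfonts,enumerate}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\begin{document}
\title{Positive energy and ground states in asymptotically flat
three-dimensional higher spin gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A positive energy theorem is proved for asymptotically flat gravity in three
dimensions with spins $2,\dots,N$, for every $N$. On each orbit of the higher
spin extension of BMS$_3$, the energy is either unbounded below or never
smaller than that of Minkowski spacetime. The second alternative holds exactly
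when the associated differential operators have no conjugate points less than
one period apart, and it holds on the orbit of Minkowski spacetime. All
configurations that minimize the energy on their orbit are found explicitly,
including the degenerate ones. In particular, the orbit of a cone of total
angle $2\pi\kappa$ has energy bounded below if and only if
$\kappa\leq1/(N-1)$ or $1/\kappa$ is an integer. The results are classical and
nonperturbative, and they apply equally to the $W_N$ algebras of AdS$_3$.
\end{abstract}
\maketitle

\section{Introduction}

Three-dimensional gravity with $\Lambda=0$ can be coupled to finitely many
higher spin fields. Asymptotic conditions for this theory were given by
Gonz\'alez, Matulich, Pino and Troncoso \cite{GMPT}, and for spin three also by
Afshar et al.\ \cite{ABFGR}. Their symmetries form a nonlinear extension of
BMS$_3$. Later work added chemical potentials \cite{GGRR,MPTT}, obtained a
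boundary action \cite{GP}, and proposed representations built on the orbits of
the higher spin supermomenta \cite{CGOR}.

The energy is not bounded below on the phase space of \cite{GMPT}. One must
therefore ask whether the asymptotic conditions can be strengthened so as to
bound it, without losing Minkowski spacetime or any of the symmetries. For pure
gravity this was settled by Barnich and Oblak \cite{BO}, using the known
behaviour of the energy on Virasoro orbits \cite{Witten,BFP}. With higher
spins, the orbits are the symplectic leaves of the classical $W_N$ algebra,
which correspond to homotopy classes of nondegenerate curves \cite{OK,KS}. Much
less is known about the energy on them. Its local minima were studied for $N=3$
in \cite{BPT,BN}. A theorem of Hildebrand on closed convex plane curves
\cite{Hil}, combined with \cite{BFP}, gives a global bound on the vacuum leaf
for $N=3$. In the quantum theory, a unitarity bound for nondegenerate $W_N$
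representations was derived for $N=3$ and conjectured for all $N$ in
\cite{ACHMP}. We know of no earlier global bound for general $N$, nor of a
classification of the minima.

The aim of this paper is to supply both. We determine the largest subset of the
phase space of \cite{GMPT} that is invariant under the asymptotic symmetries
and has energy bounded below, and we list all of its ground states. Section
\ref{setup} recalls the asymptotic conditions and states the results. Section
\ref{bound} proves the energy bound, and section \ref{ground} classifies the
ground states. Section \ref{diagonal} treats diagonalizable holonomies and
gives examples, and section \ref{disc} contains the discussion. Two technical
steps are proved in the appendices.

\section{Asymptotic conditions and their sectors}
\label{setup}

The gauge algebra is $sl(N,\mathbb R)\oplus\varepsilon\,sl(N,\mathbb R)$ with
$\varepsilon^2=0$, the translations being
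$P_{a\cdots b}=\varepsilon J_{a\cdots b}$. After the radial dependence is
removed with the group element $e^{-rP_0}$, the connection of \cite{GMPT} reads
\begin{gather}
A=\omega\,d\phi+\varepsilon\left[\omega\,du+(j+u\omega')d\phi\right],\nonumber\\
\omega=J_1+\tfrac12\cM J_0+\cW_3J_{00}+\cW_4J_{000}+\cdots,\qquad
j=\mathcal JJ_0+\mathcal V_3J_{00}+\mathcal V_4J_{000}+\cdots.
\label{bc}
\end{gather}
The coefficients are smooth $2\pi$-periodic functions of $\phi$, and $\omega$
is called the supermomentum. The energy is $E=\langle\cM\rangle/8G$, where
$\langle\cdot\rangle$ denotes the average over $\phi$.

Let $\fb$ be the traceless lower triangular $N\times N$ matrices and $\fn$ the
strictly lower triangular ones. ``Unipotent'' will mean an element of $1+\fn$.
We choose a basis in which $-J_1=F=\sum_ke_ke_{k+1}^T$ and
$J_{0\cdots0}\in\fn$, and set $a=-\omega\in F+\fb$. A gauge transformation acts
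as $a^g=gag^{-1}+g'g^{-1}$. If $g$ is unipotent, then $a^g\in F+\fb$ and
\begin{equation}
\tfrac12\tr(a^g)^2=\tfrac12\tr a^2+(\tr Fg)'.
\label{gauge}
\end{equation}
Every smooth $a$ with values in $F+\fb$ is brought to the form (\ref{bc}) by a
unique unipotent gauge transformation, and to companion form by another one
\cite{DS}. In companion form, $\Psi'=a\Psi$ is equivalent to $L\psi=0$, with
$\Psi=(\psi,\psi',\dots,\psi^{(N-1)})^T$ and
\begin{equation}
L=\partial^N-T\partial^{N-2}-T_3\partial^{N-3}-\dots-T_N .
\end{equation}
We identify supermomenta with such real periodic operators. Since
$\tr J_aJ_b=\frac12c_N\eta_{ab}$ with $c_N=N(N^2-1)/6$, eq.\ (\ref{gauge})
gives
\begin{equation}
\cE\equiv\langle\tfrac12\tr a^2\rangle=\langle T\rangle
=\tfrac14c_N\langle\cM\rangle=2Gc_NE .
\end{equation}

Define the transfer matrix by $\Psi(y)=U(y,x)\Psi(x)$, and the holonomy by
$H(a)=U(2\pi,0)$. Supertranslations of any spin leave $a$ unchanged. The
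remaining asymptotic symmetries move it along paths $a_t=a^{g_t}\in F+\fb$,
where $g_t(\phi)\in SL(N,\mathbb R)$ is periodic and $g_0=1$. The conjugacy
class of $H$ is constant on such a path. Conversely, if
$H(a_t)=C_tH(a)C_t^{-1}$ with $C_0=1$, one can take
$g_t=U_t(\phi,0)C_tU_0(\phi,0)^{-1}$.

We therefore say that two supermomenta belong to the same \emph{sector} if they
are joined by a smooth path along which the conjugacy class of $H$ is constant.
Sectors are the $W_N$ symplectic leaves \cite{OK}. They are also the
projections of the orbits of the pairs $(\omega,j)$, as shown in appendix
\ref{appA}. A sector is called \emph{bounded} if $E$ is bounded below on it. A
\emph{ground state} is a global minimum of $E$ on its sector.

For constant coefficients, $L=P(\partial)$ and $\cE=\frac12\sum\lambda^2$,
where the sum runs over the roots of $P$. Two families of real polynomials will
be needed:
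\begin{equation}
D_m(z)=\prod_{k=1}^m\Big[z-i\Big(\frac{m+1}2-k\Big)\Big],\qquad
S_{m,\nu}(z)=D_m(z-i\nu)D_m(z+i\nu).
\end{equation}
The roots of $D_m$ form a string with unit spacing, and those of $S_{m,\nu}$
form a conjugate pair of strings. Minkowski spacetime has $\cM=-1$ and
$\cW_s=0$, that is, $L=D_N(\partial)$ and $\cE=-c_N/4$.

For every $N\geq2$ we prove the following.
\begin{enumerate}[(I)]
\item \emph{A sector is bounded if and only if none of its operators has
conjugate points $x,y$ with $0<y-x<2\pi$. On every bounded sector
\begin{equation}
E\geq-\frac1{8G},
\end{equation}
with equality only for $\cM=-1$, $\cW_s=0$. The sector of Minkowski spacetime
is bounded.}

\item \emph{An operator is a ground state if and only if it has constant
coefficients and $P(z)$ is a product of factors of the form}
\begin{equation}
D_m(z-r)\quad\text{or}\quad S_{m,\nu}(z-r),\qquad
m\geq1,\quad r\in\mathbb R,\quad0<\nu<\tfrac12 .
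\label{list}
\end{equation}
\emph{A sector contains at most one ground state.}

\item \emph{A bounded sector whose holonomy is diagonalizable over $\mathbb C$
contains a ground state.}
\end{enumerate}
Here $x$ and $y$ are \emph{conjugate} if, for some $1\leq k\leq N-1$, a nonzero
solution of $L\psi=0$ vanishes to order at least $N-k$ at $x$ and at least $k$
at $y$. In (\ref{list}) the parameters may differ from factor to factor,
provided that $P$ has degree $N$ and its roots add up to zero.

\section{Conjugate points and the energy bound}
\label{bound}

\subsection{Minors of the transfer matrix}

Let $\Delta_k(x,y)$ be the upper right $k\times k$ minor of $U(y,x)$, with
$\Delta_0=\Delta_N=1$. These minors are invariant under unipotent gauge
transformations. The points $x,y$ are conjugate exactly when one of them
vanishes. We recall three classical properties, working in companion form.

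First, conjugate the system by $\diag(s,s^2,\dots,s^N)$ and put $\phi=x+st$.
Its matrix becomes $F+O(s^2)$, so that
\begin{equation}
\Delta_k(x,x+s)=C_k\,s^{k(N-k)}\left[1+s^2f_k(x,s)\right],
\label{short}
\end{equation}
where $f_k$ is smooth and $C_k>0$ is the corresponding minor of $e^F$.

Second, $\Delta_k=\det(\partial_y^i\partial_x^jK)_{0\leq i,j<k}$ with
$K=U_{1N}$. Where no minor vanishes, define
\[
\ell_k=\log|\Delta_k|,\qquad q=\sum_{k=1}^{N-1}\ell_k\alpha_k\in\mathbb R^N,
\qquad\alpha_k=e_k-e_{k+1},\qquad\rho_k=\frac{N+1}2-k .
\]
Note that $\rho\cdot\alpha_k=1$ and $2|\rho|^2=c_N$. Where all minors are
positive, Jacobi's determinant identity gives the Toda equations
\begin{equation}
\partial_x\partial_y\ell_k=V_k\equiv
\frac{\Delta_{k-1}\Delta_{k+1}}{\Delta_k^2}=e^{-\alpha_k\cdot q}>0 .
\label{toda}
\end{equation}

Third, at fixed $x$ the $\Delta_k$ are Wronskians of nested sets of solutions.
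Hence $L=(\partial-p_N)\cdots(\partial-p_1)$ with $p=\partial_yq$, wherever
they do not vanish \cite{Polya}. Equivalently, $a$ is brought to $F+\diag p$ by
a unipotent gauge transformation. At fixed $y$ they are Wronskians of solutions
of the adjoint equation, which has the same $T$. Comparing coefficients of
$\partial^{N-2}$,
\begin{equation}
T(y)=\tfrac12|\partial_yq|^2+\rho\cdot\partial_y^2q,\qquad
T(x)=\tfrac12|\partial_xq|^2+\rho\cdot\partial_x^2q .
\label{miura}
\end{equation}

We call $L$ \emph{disconjugate} if it has no conjugate points with
$0<y-x<2\pi$. It then factorizes on every open interval of length $2\pi$, and
by Rolle's theorem its nonzero solutions have at most $N-1$ zeros there. The
operator $D_N(\partial)$ is disconjugate, because its solutions are the
homogeneous polynomials of degree $N-1$ in $\cos\frac\phi2$ and
$\sin\frac\phi2$.

\subsection{Disconjugacy implies the bound}

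Let $L$ be disconjugate and put $p^\tau(y)=\partial_yq(\tau,y)$ on
$(\tau,\tau+2\pi)$. For $\zeta$ compactly supported in this interval,
(\ref{miura}) and an integration by parts give
\begin{equation}
\int\left(T\zeta^2+c_N\zeta'^2\right)dy
=\frac12\int\left|p^\tau\zeta-2\rho\zeta'\right|^2dy .
\end{equation}
This compares $L$ with a second order operator, as was done in \cite{Hil} for
closed curves with $N=3$. Let $\zeta$ tend to $\zeta_\tau=\sin\frac{y-\tau}2$
in the Sobolev space $H^1$. By Fatou's lemma the identity survives as an
inequality. Now add the cases $\tau=0,\pi$, using $\zeta_0^2+\zeta_\pi^2=1$ and
$\zeta_0'^2+\zeta_\pi'^2=\frac14$:
\begin{equation}
2\pi\Big(\cE+\frac{c_N}4\Big)\geq\frac12\sum_{\tau=0,\pi}
\int_\tau^{\tau+2\pi}\left|p^\tau\zeta_\tau-2\rho\zeta_\tau'\right|^2dy\geq0 .
\label{main}
\end{equation}
Thus $E\geq-1/8G$. Equality forces $p^0=\rho\cot\frac y2$, which determines
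$L$. Since $D_N(\partial)$ gives equality, it is the only disconjugate operator
that does.

\subsection{Conjugate points make the energy unbounded}

Suppose that $x_0,y_0$ are conjugate and $0<y_0-x_0<2\pi$. Write the Bruhat
decomposition $U(y_0,x_0)=n_1wn_2$, with $n_1,n_2$ unipotent and
$we_k\propto e_{\varpi(k)}$ for a permutation $\varpi$. Since some minor
vanishes, $w$ is not antidiagonal, so $\varpi(k+1)>\varpi(k)$ for some $k$. Let
$Y$ solve
\[
Y'=[a,Y],\qquad Y(x_0)=n_2^{-1}e_{k+1}e_k^Tn_2 .
\]
Then $Y^2=0$, $Y(x_0)\in\fn$ and $\tr FY(x_0)=1$. Moreover
$Y(y_0)\propto n_1e_{\varpi(k+1)}e_{\varpi(k)}^Tn_1^{-1}$ also lies in $\fn$.

We may assume that $\tr FY(y_0)\neq\tr FY(x_0)$. Indeed, an orientation
preserving diffeomorphism $f$ of the circle acts by $a\to(f'\,a\circ f)^d$,
with $d=\diag(f'^{-\rho_k})$. This preserves the sector and replaces $\tr FY$
by $f'\,(\tr FY)\circ f$. If the two values agree, choose $f$ fixing $x_0$ and
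$y_0$, with $f'(x_0)=2$ and $f'(y_0)=1$.

Let $Z$ be the continuous periodic function that equals $Y$ on $[x_0,y_0]$ and
is linear on $[y_0,x_0+2\pi]$, and put $g_s=1+sZ$. On the first arc
$a^{g_s}=a$, and on the second arc $g_s$ is unipotent. Hence $a^{g_s}$ takes
values in $F+\fb$, and by (\ref{gauge})
\begin{equation}
\cE(a^{g_s})=\cE(a)+\frac s{2\pi}\left[\tr FY(x_0)-\tr FY(y_0)\right].
\end{equation}
This is unbounded below as $s$ ranges over $\mathbb R$. The connections
$a^{g_s}$ are only piecewise smooth, but they form an $L^2$-continuous path
with constant holonomy class. By (A3) of appendix \ref{appA}, each of them is
an $L^2$ limit of smooth members of the sector of $a$. That sector is therefore
unbounded.

\subsection{The sector of Minkowski spacetime}
\label{vac}

Let $L_t$, $0\leq t\leq1$, be a path in the sector of $L_0=D_N(\partial)$. The
holonomy is $\pm1$, so $U(y,x)=\pm U(y-2\pi,x)$. By (\ref{short}) there is a
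$\delta>0$, independent of $t$, such that no minor vanishes for
$0<y-x\leq\delta$ or $2\pi-\delta\leq y-x<2\pi$. On the lines $y-x=\delta$ and
$y-x=2\pi-\delta$, the $\ell_k$ and their first derivatives are bounded by a
constant $C$.

Consider the set of $t$ for which all minors are positive on
$\delta\leq y-x\leq2\pi-\delta$. It is open and contains $0$. For $t$ in this
set, $\partial_y\ell_k$ increases with $x$ by (\ref{toda}), so
\[
\partial_y\ell_k(x,y)\geq\partial_y\ell_k(y-2\pi+\delta,y)\geq-C .
\]
Integration from $y=x+\delta$ gives $\ell_k\geq-(1+2\pi)C$. The set is thus
also closed, and every $L_t$ is disconjugate. This completes the proof of (I).

\section{Ground states}
\label{ground}

\subsection{Necessary conditions}
\label{nec}

Let $\mathcal O$ be a conjugacy class. By appendix \ref{appA}, the $L^2$
completion of a sector is open in the Hilbert manifold $H^{-1}(\mathcal O)$,
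and $\cE$ has the same infimum on both. The tangent space consists of the
$\fb$-valued $\delta a$ with $\langle\tr Y\delta a\rangle=0$ for all periodic
traceless solutions of $Y'=[a,Y]$.

Since $\delta\cE=\langle\tr a\,\delta a\rangle$, at a minimum there is such a
$Y$ with $a-Y\in\fn$. This $Y$ is of class $H^1$, takes values in $F+\fb$, and
has a constant characteristic polynomial. Hence $gYg^{-1}=\bar a$ is a constant
companion matrix, for a unipotent $g$ that is polynomial in the entries of $Y$.
Then $a^g-\bar a$ lies in $\fn$ and commutes with $\bar a$, so it vanishes by
(A1). Every minimum, even in the completion, is therefore equivalent to a
constant operator $P(\partial)$ in the sector.

Let $\mult(\lambda)\geq0$ be the multiplicity of $\lambda$ as a root of $P$.
Appendix \ref{appB} shows that the second variation has a negative direction
unless
\begin{equation}
\mult(\lambda)\leq\mult(\lambda')\quad\text{whenever}\quad
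\lambda-\lambda'\in i\mathbb Z,\quad|\im\lambda|>|\im\lambda'| .
\label{star}
\end{equation}
This condition is equivalent to (\ref{list}). Indeed, each factor in
(\ref{list}) obeys it, and so do their products. Conversely, assume
(\ref{star}). In a coset $\lambda+i\mathbb Z$, the roots of multiplicity at
least $k$ are then the $m$ points nearest to the real axis, for some $m$. If
the coset is invariant under complex conjugation, they are the roots of some
$D_m(z-r)$, because $P$ is real. Otherwise they form a string centred at
$r\pm i\nu$ with $0<\nu<\frac12$. Together with its conjugate, this string
gives a factor $S_{m,\nu}(z-r)$.

The holonomy $e^{2\pi\bar a}$ has one Jordan block of size $\mult(\lambda)$ and
eigenvalue $e^{2\pi\lambda}$ for each root $\lambda$. Condition (\ref{star})
and the reality of $P$ determine the roots from these blocks. A sector thus has
at most one ground state.

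It remains to show that the products (\ref{list}) are global minima. For
$P=D_N$ this follows from (I).

\subsection{A conjugate pair of strings}
\label{pair}

Let $N=2m$ and $0<\nu<\frac12$. On the sector of $S_{m,\nu}(\partial)$, the
matrix $h(x)=U(x+2\pi,x)$ obeys
\begin{equation}
h+h^{-1}=2\gamma,\qquad\gamma=\operatorname{Re}\mu,\qquad
\mu=(-1)^{m-1}e^{2\pi i\nu}.
\label{quad}
\end{equation}
We use this relation as a boundary condition for the Toda field on the strip
$0<y-x\leq2\pi$. For $N=2$, the link between Virasoro orbits and Liouville
theory on a strip is known \cite{DJ}.

\emph{Boundary conditions.} Assume for now that no minor vanishes on the line
$y-x=2\pi$. Then $h=n_1wn_2$ with $w$ antidiagonal, all three factors being
smooth and periodic. In companion form, $\partial_y$ replaces row $k$ of the
minor $\Delta_k$ by row $k+1$. Likewise, $-\partial_x$ replaces column $k+1$ of
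$\Delta_{N-k}$ by column $k$. Therefore, on this line,
\[
\partial_y\ell_k=(n_1)_{k+1,k},\qquad
-\partial_x\ell_{N-k}=(n_2)_{k+1,k},\qquad e^{q_k}=|w_{k,N+1-k}| .
\]
The gauge transformation $n_2$ turns $h$ into $nw$, with $n=n_2n_1$, and
(\ref{quad}) becomes
\[
n+w^{-1}n^{-1}w^{-1}=2\gamma w^{-1}.
\]
The second term is upper triangular with diagonal $w^{-2}$, and $w^{-1}$ has
zero diagonal. Hence $w^2=-1$, and $n-1$ is the strictly lower part of
$2\gamma w^{-1}$. With $\beta=1/w_{m,m+1}$ we obtain, on $y-x=2\pi$,
\begin{equation}
\partial_y\ell_k-\partial_x\ell_{N-k}=2\gamma\beta\,\delta_{km},\qquad
\alpha_k\cdot q=\alpha_{N-k}\cdot q,\qquad e^{-\alpha_m\cdot q}=\beta^2 .
\label{bdry}
\end{equation}

\emph{The average of $\beta$.} In the same gauge, and in $m\times m$ blocks,
\[
h=\begin{pmatrix}0&B\\-B^{-1}&2\gamma\end{pmatrix},\qquad(B^{-1})_{1m}=\beta .
\]
The solutions with multiplier $\mu$ have the form $\Psi=(v,\mu B^{-1}v)$. The
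upper right block of $a$ is $e_me_1^T$, so
$v'=(a_{11}+\mu\,e_me_1^TB^{-1})v$ with $a_{11}$ real. The Wronskian
$W=\det(v_1,\dots,v_m)$ of a basis of these solutions therefore never vanishes,
and
\[
\im(W'/W)=\beta\im\mu,\qquad W(\phi+2\pi)=\mu^mW(\phi).
\]
Thus $\langle\beta\rangle$ takes values in a discrete set. It is constant along
any path in the sector on which our assumption holds. For $S_{m,\nu}(\partial)$
one has $W\propto e^{im\nu\phi}$, and since $\beta$ never vanishes,
\begin{equation}
\langle|\beta|\rangle=\frac{m\nu}{\sin2\pi\nu}.
\label{avg}
\end{equation}

\emph{Positivity of the minors.} We claim that $\Delta_k>0$ on $0<y-x\leq2\pi$
throughout the sector. We first prove this positivity for the operator
$S_{m,0}(\partial)=D_m(\partial)^2$. It factorizes on every open interval of
length $2\pi$, so it is disconjugate by Rolle's theorem.

Suppose that one of its solutions $\psi$ vanishes to order $2m-k$ at $0$ and to
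order $k$ at $2\pi$. By reflection we may take $k\leq m$. The function
$\chi=D_m(\partial)\psi$ lies in the kernel of $D_m(\partial)$, so it is
periodic or antiperiodic. Hence it vanishes to order $m-k$ at both ends, while
$\psi$ vanishes to order $k$ at both ends. Integrate
$\int_0^{2\pi}\chi D_m(\partial)\psi$ by parts. The boundary terms
$\psi^{(i)}\chi^{(j)}$, $i+j<m$, all vanish, so $\int\chi^2=0$. Then $\psi$
solves an equation of order $m$ and has a zero of order $m$, so $\psi=0$.

Now join $S_{m,0}(\partial)$ to any member of the sector, first by increasing
$\nu$ and then by moving within the sector. Choose $\delta$ and $C$ for the
line $y-x=\delta$ as in section \ref{vac}. Positivity is an open condition
along the path. As long as it holds, (\ref{toda}) and (\ref{bdry}) give
\[
\partial_y\ell_k(x,y)\geq\partial_y\ell_k(y-2\pi,y)
\geq\partial_x\ell_{N-k}(y-2\pi,y)-2|\beta(y)|\geq-C-2|\beta(y)| .
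\]
The last step uses that $\partial_x\ell_{N-k}$ increases with $y$. Integrating
in $y$, we find $\ell_k\geq-(1+2\pi)C-4\pi\langle|\beta|\rangle$ on
$\delta\leq y-x\leq2\pi$. By (\ref{avg}) this bound is uniform along the path.
There is thus no first point at which positivity fails, and the claim follows.

\emph{The energy.} Put $x=\tau-\sigma$ and $y=\tau+\sigma$. Eqs.\ (\ref{toda})
and (\ref{miura}) give
\[
T(x)+T(y)=\tfrac14\left(|q_\tau|^2+|q_\sigma|^2\right)+2\sum_kV_k
+\rho\cdot q_{\sigma\sigma},
\]
where the subscripts $\tau,\sigma$ denote derivatives. The integral over
$0<\sigma<\pi$ equals $2\pi\cE$ for every $\tau$.

Let $\bar L$ be any constant operator in the sector, and mark its quantities
with a bar. Then $\bar q$ depends only on $\sigma$, and
$\bar q_{\sigma\sigma}=-4\sum_k\bar V_k\alpha_k$. By (\ref{short}),
$\xi=q-\bar q$ is smooth and $O(\sigma^2)$ at $\sigma=0$, while
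$\bar q_\sigma=O(1/\sigma)$. Subtracting the two energies and integrating
$\bar q_\sigma\cdot\xi_\sigma$ by parts gives
\begin{equation}
2\pi(\cE-\bar\cE)=\int_0^\pi\Big[\frac{|\xi_\tau|^2+|\xi_\sigma|^2}4
+2\sum_k\bar V_k\left(e^{-\alpha_k\cdot\xi}-1+\alpha_k\cdot\xi\right)\Big]d\sigma
+\Big[\rho\cdot\xi_\sigma+\tfrac12\bar q_\sigma\cdot\xi\Big]_{\sigma=\pi}.
\label{ident}
\end{equation}
The integrand is nonnegative. Since $\langle\beta\rangle=\bar\beta$, we can
choose $\tau$ such that $\beta=\bar\beta$ at the boundary point. Both boundary
terms then vanish, as follows.

Summing the first relation in (\ref{bdry}) over $k$ gives
$\rho\cdot q_\sigma=2\gamma\beta$, so $\rho\cdot\xi_\sigma=0$. Next,
$\bar q_\sigma\cdot\xi=\sum_k(\partial_\sigma\bar\ell_k)\,\alpha_k\cdot\xi$. By
(\ref{bdry}), $\alpha_k\cdot\xi$ is even under $k\to N-k$ and vanishes for
$k=m$, while $\partial_\sigma\bar\ell_k$ is odd for $k\neq m$. The sum is zero.

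Hence $\cE\geq\bar\cE$. Every constant operator in the sector, in particular
$S_{m,\nu}(\partial)$, is a ground state.

\subsection{Products}
\label{prod}

Let $P(z)=\prod_iP_i(z-r_i)$, where $P_i$ is of type $D_m$ or $S_{m,\nu}$ and
has degree $N_i$. Let $L_t$ be a path in the sector of $L_0=P(\partial)$.
Choose a basis of solutions that is smooth in $t$ and has $t$-independent
monodromy. We arrange that at $t=0$ its first $N_1+\dots+N_i$ elements span the
kernel of the product of the first $i$ factors. The monodromy is then block
triangular. Let $W_i$ be the Wronskian of these elements, with $W_0=1$. At
$t=0$ each $W_i$ is an exponential.

As long as no $W_i$ has a zero, $L_t$ factorizes into monic periodic operators,
\[
L_t=\cdots\Lambda_2\Lambda_1,\qquad
\Lambda_i=e^{\int\pi_i}L^{(i)}_te^{-\int\pi_i},\qquad
N_i\pi_i=\left(\log|W_i/W_{i-1}|\right)',
\]
where $L_t^{(i)}$ has no term of order $N_i-1$. The diagonal blocks of the
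monodromy do not depend on $t$. Therefore $\langle\pi_i\rangle=r_i$, and
$L_t^{(i)}$ stays in the sector of $P_i(\partial)$.

For a monic periodic operator
$\partial^n-u_1\partial^{n-1}-u_2\partial^{n-2}-\cdots$, the quantity
$\langle u_2+\frac12u_1^2\rangle$ is additive under composition. It follows
that
\begin{equation}
\cE(L_t)-\cE(L_0)=\sum_i\left[\cE(L_t^{(i)})-\cE(P_i(\partial))\right]
+\sum_i\frac{N_i}2\left\langle(\pi_i-r_i)^2\right\rangle .
\label{add}
\end{equation}
Every term is nonnegative, by (I) and section \ref{pair}. (For $N_i=1$ the
square bracket is zero.)

The left side of (\ref{add}) is bounded along the path. So the $\pi_i$ are
bounded in $L^2$, and $\max|W_i|\leq C\min|W_i|$ on $[0,2\pi]$, uniformly in
$t$. At a first value of $t$ for which $W_i$ had a zero, it would have to
vanish identically. This is impossible for the Wronskian of independent
solutions of a linear equation. Hence (\ref{add}) holds on the whole path, and
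(II) is proved.

\section{Diagonalizable holonomy and constant solutions}
\label{diagonal}

\subsection{Existence of the minimum}

Take a minimizing sequence in a bounded sector. Its members are disconjugate by
(I). By (\ref{main}), $p^0$ and $p^\pi$ are bounded in $L^2$ on compact subsets
of their intervals. We pass to a subsequence along which they converge weakly
there.

Near each of the points $\phi_*=\frac\pi2,\frac{3\pi}2$ of the circle, the
gauges $a^\tau=F+\diag p^\tau$ are related by a unipotent $\Gamma$, which obeys
$\Gamma'=a^\pi\Gamma-\Gamma a^0$. The matrices $\Gamma(\phi_*)$ are bounded.
Otherwise a subsequence of $\Gamma/|\Gamma(\phi_*)|$ would converge uniformly
near $\phi_*$ to a nonzero $\fn$-valued solution of the limiting equation,
contrary to (A1). We may thus assume that they converge.

Let $g$ interpolate linearly between $\Gamma(\frac\pi2)$ and
$\Gamma(\frac{3\pi}2)$. Represent each member of the sequence by $(a^0)^g$ on
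$[\frac\pi2,\frac{3\pi}2]$ and by $a^\pi$ on the complementary arc. This
differs from the original connection by a continuous, piecewise smooth,
unipotent gauge transformation. By (\ref{gauge}),
\[
2\pi\cE=\frac12\int_{\pi/2}^{3\pi/2}|p^0|^2+\frac12\int_{3\pi/2}^{5\pi/2}|p^\pi|^2
+\tr F\Gamma(\tfrac{3\pi}2)-\tr F\Gamma(\tfrac\pi2).
\]
These representatives converge weakly to a connection of the same form. By weak
lower semicontinuity, its energy is at most the infimum.

The conjugacy class of a diagonalizable matrix is closed, so by (A2) it
contains the holonomy of the limit. By (A3) the limit lies in the completed
sector. Section \ref{nec} turns it into a smooth ground state, which proves
(III).

\subsection{Consequences}

\emph{Holonomies.} The holonomy of $P(\partial)$ is diagonalizable exactly when
$P$ has simple roots. Hence the bounded sectors with diagonalizable holonomy
correspond one to one to the products (\ref{list}) with simple roots. Up to
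conjugation in $GL(N,\mathbb R)$, a diagonalizable element of $SL(N,\mathbb R)$
occurs if and only if its positive eigenvalues have odd multiplicity and its
negative eigenvalues have even multiplicity. It then occurs in exactly one
bounded sector.

\emph{Constant solutions.} A constant operator $L$ with simple roots lies in a
bounded sector if and only if it obeys (\ref{star}). Sufficiency is contained
in (II). For necessity, let $P(\partial)$ be the ground state provided by
(III). Its roots are simple. Two strings from (\ref{list}) in the same coset
always share a root, so distinct factors of $P$ have disjoint holonomy spectra.

In the factorization of $L$ of section \ref{prod}, the kernel of
$\Lambda_i\cdots\Lambda_1$ is then a sum of eigenspaces of the monodromy. These
are translation invariant, so each $L^{(i)}$ is constant and $\pi_i=r_i$. If
$P_i=S_{m,\nu}$, then $L^{(i)}=P_i(\partial)$ by section \ref{pair} and
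uniqueness. If $P_i=D_m$, then $L^{(i)}$ has $m$ distinct roots in
$i(\mathbb Z+\frac{m-1}2)$. Disconjugacy, applied to $\sin|\lambda|\phi$, gives
$|\lambda|\leq\frac{m-1}2$, so again $L^{(i)}=P_i(\partial)$. Thus
$L=P(\partial)$.

\emph{Cones.} For $\cM=-\kappa^2$ and $\cW_s=0$, with $\kappa>0$, the roots are
$i\kappa\rho_k$. If $\kappa(N-1)\leq1$, condition (\ref{star}) holds trivially.
Otherwise it requires the top root minus $i$ to be a root, so $1/\kappa$ is an
integer. In that case the roots are all the points with
$|\im\lambda|\leq\kappa(N-1)/2$ of a progression invariant under shifts by $i$,
and (\ref{star}) holds. The sector of the cone is therefore bounded if and only
if
\begin{equation}
\kappa\leq\frac1{N-1}\qquad\text{or}\qquad\frac1\kappa\in\mathbb Z .
\end{equation}
For $N=2$ this is the condition $\kappa\leq1$ of \cite{BO}. For larger $N$, the
only light defects that survive are the cyclic orbifolds of Minkowski
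spacetime.

\emph{Spin three.} Here $P=z^3-\cM z-T_3$, with $T_3$ proportional to $\cW_3$.
The constant ground states are those with
\begin{equation}
27\,T_3^2\leq(1+4\cM)(1+\cM)^2 .
\label{three}
\end{equation}
Indeed, the difference of the two sides is
$\prod_{i<j}[1+(\lambda_i-\lambda_j)^2]$. It is positive for real roots, and it
equals $(1-4\nu^2)|1+(3r+i\nu)^2|^2$ for the roots $r\pm i\nu$, $-2r$. The
strict form of (\ref{three}) is the local condition of \cite{BPT}. We now see
that these minima are global and that the case of equality is allowed.

\emph{Mass gap.} For $N\geq3$, every ground state other than the vacuum obeys
the sharp bound
\begin{equation}
E\geq-\frac1{8G}\,\frac{N-2}{N+1}.
\label{gap}
\end{equation}
Indeed, a factor $D_m(z-r)$ contributes at least $-c_m/4$ to $\cE$, and a
factor $S_{m,\nu}(z-r)$ at least $-(c_{m+1}+c_{m-1})/4$. So
$\cE\geq-\frac14\sum c_{m_i}$ for a partition of $N$ with at least two nonzero
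parts. By convexity, $\sum c_{m_i}\leq c_{N-1}$. Equality holds for
$P=zD_{N-1}(z)$.

\section{Discussion}
\label{disc}

By (I), the conditions of \cite{GMPT} have a unique maximal refinement that
keeps all the asymptotic symmetries and has energy bounded below. It is the
union of the sectors consisting of disconjugate operators, and Minkowski
spacetime has the lowest energy in it. Only the $W_N$ leaves entered the
proofs, so the results also hold for each chiral copy in AdS$_3$
\cite{HR,CFPT}. If both chiral sectors are bounded, the mass and angular
momentum obey $M\geq-1/8G+|J|/l$, where $l$ is the AdS radius.

The list (\ref{list}) can be compared with the large $c$ limit of the unitarity
bounds of \cite{ACHMP}, through the conformal weight
$\frac c{24}(1+\cM)$. Ground states with all roots in $|\im\lambda|\leq\frac12$
obey $\cM\geq-\lfloor N/2\rfloor/c_N$, which is the bound conjectured there.
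Longer strings give degenerate ground states that can lie below it. For $N=4$,
eq.\ (\ref{gap}) gives the weight $c/40$. This agrees with the value $(c-3)/40$
found in \cite{ACHMP} for degenerate states without spin three charge.

The same pattern of strings and pairs of strings, with $0<\nu<\frac12$,
describes the spherical unitary dual of $GL(N)$ over a $p$-adic field
\cite{Tadic}. We have no explanation for this coincidence.

Some questions remain open. Bounded sectors without a ground state exist
already for $N=2$ \cite{BFP}. They are covered by the criterion and the bound
in (I), and by (III) their holonomy is not diagonalizable, but we have not
enumerated them. We have also not treated infinitely many spins, nor the
quantization of the sectors (\ref{list}).

\appendix

\section{Square integrable connections}
\label{appA}

Let $\mathcal A=F+L^2(S^1,\fb)$. The functional $\cE$ is smooth on
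$\mathcal A$.

\medskip\noindent
(A1) \emph{Let $a,b$ be square integrable on an interval, with values in
$F+\fb$. An $\fn$-valued solution of $X'=bX-Xa$ vanishes identically.}

Otherwise, let $X_d$, $d\geq1$, be the first subdiagonal of $X$ that is not
identically zero. The component of the equation on subdiagonal $d-1$ reads
$[F,X_d]=0$. The centralizer of $F$ is upper triangular, so $X_d=0$, a
contradiction.

\medskip\noindent
(A2) \emph{The map $H:\mathcal A\to SL(N,\mathbb R)$ is a smooth submersion,
and it is continuous along weakly convergent sequences.}

With $U=U(\phi,0)$, one has $H^{-1}\delta H=\int_0^{2\pi}U^{-1}\delta a\,U$. If
a traceless $Y_0$ annihilates the image, then $UY_0U^{-1}$ takes values in
$\fb^\perp=\fn$, and $Y_0=0$ by (A1). The annihilator of the tangent space to a
conjugacy class consists of the $Y_0$ commuting with $H$. This gives the
tangent space used in section \ref{nec}.

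Along a weakly convergent sequence, the $U$ are bounded in $H^1$ by Gronwall's
inequality. Every subsequence thus has a uniformly convergent subsequence,
whose limit solves the limiting integral equation. This proves the continuity.

\medskip\noindent
(A3) \emph{For a conjugacy class $\mathcal O$, the manifold
$H^{-1}(\mathcal O)$ is the disjoint union of the relative $L^2$ closures of
the sectors in it. If $a_i$ converges weakly to $a$ within
$H^{-1}(\mathcal O)$, then $a_i$ and $a$ lie in the same closure for large
$i$.}

We call these closures completed sectors. The second assertion shows that they
are open and closed, so that a continuous path in $H^{-1}(\mathcal O)$ stays in
one of them. In particular, they are invariant under periodic unipotent gauge
transformations of class $H^1$.

To prove (A3), fix $a\in H^{-1}(\mathcal O)$. Choose a finite-dimensional space
$\Sigma$ of smooth $\fb$-valued functions on which $dH(a)$ is an isomorphism.
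If $c_i$ converges weakly to $a$, the maps $s\mapsto H(c_i+s)$ on $\Sigma$
converge to $s\mapsto H(a+s)$. They extend to locally uniformly bounded
holomorphic maps, so the convergence is locally $C^1$. By the inverse function
theorem, there are a ball in $\Sigma$ and a neighbourhood $\mathcal N$ of
$H(a)$ such that, for large $i$, each map sends the ball diffeomorphically onto
a set containing $\mathcal N$.

First take smooth $c_i\to a$ in norm. There are $s_i\to0$ with
$H(c_i+s_i)=H(a)$. So $a$ is a limit of smooth elements of
$H^{-1}(\mathcal O)$.

Next let $a_i$ and $b_i$ be smooth elements of $H^{-1}(\mathcal O)$ that
converge weakly to $a$. The preceding statement applies to $(1-t)a_i+tb_i$,
uniformly in $t\in[0,1]$. Since $\mathcal O$ is an embedded submanifold,
$H(a_i)$ and $H(b_i)$ are joined by a smooth path $H_t$ in
$\mathcal O\cap\mathcal N$ for large $i$. Solving
\[
H\big((1-t)a_i+tb_i+s_t\big)=H_t
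\]
gives a smooth $s_t$ with $s_0=s_1=0$. Hence $a_i$ and $b_i$ lie in the same
sector.

Applied to pairs of subsequences, this shows that all smooth sequences in
$H^{-1}(\mathcal O)$ converging weakly to $a$ eventually lie in one and the
same sector. A general sequence is handled by replacing its $i$th term with a
smooth element of the same completed sector within distance $1/i$. This proves
(A3).

\medskip
Finally, every path $a_t=a^{g_t}$ in a sector lifts to the full phase space
(\ref{bc}). A supertranslation $\chi$ shifts $g_tjg_t^{-1}$ by
$\nabla_t\chi=\chi'-[a_t,\chi]$. On periodic functions, the range of $\nabla_t$
is the annihilator of its kernel, which has constant finite dimension. By (A1),
no nonzero element of this kernel annihilates all $\fb$-valued functions. So
$\chi_t$ can be chosen smoothly, with $\chi_0=0$, to make the shifted field
$\fb$-valued. An $\fn$-valued supertranslation then restores the form
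(\ref{bc}).

\section{A negative direction of the second variation}
\label{appB}

Let $a$ be the companion matrix of $P$. In this appendix, a bar denotes complex
conjugation of matrix entries or of polynomial coefficients.

Along a path $a^{g_t}$ one has $\dot\cE=\langle\tr a_t\eta_t'\rangle$, with
$\eta_t=\dot g_tg_t^{-1}$. Since $a$ is constant, at $t=0$
\[
\dot\cE=0,\qquad\ddot\cE=Q\equiv\langle\tr\eta'\nabla\eta\rangle,\qquad
\nabla\eta=\eta'-[a,\eta].
\]
By (A2) and the implicit function theorem, every smooth periodic traceless
$\eta$ with $\nabla\eta\in\fb$ arises from a path in the sector. For
$\eta=e^{in\phi}Z+\text{c.c.}$ we have
\[
\nabla\eta=e^{in\phi}X+\text{c.c.},\qquad X=Z(a+in)-aZ,\qquad
Q=2n\im\tr\bar ZX .
\]
Removing the trace of $Z$ lowers $Q$ by $2n^2|\tr Z|^2/N$ and keeps $X$ lower
triangular. It therefore suffices to find any complex $Z$ for which $X$ is
lower triangular and $Q<0$.

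Suppose that (\ref{star}) fails. After complex conjugation if needed, there are
a root $\lambda$ and an integer $n\geq1$ with
\[
\im\lambda<-n/2,\qquad\mult(\lambda)>\mult(\lambda+in).
\]
Identify row vectors with polynomials modulo $P$, so that right multiplication
by $a$ is multiplication by $z$. The polynomial $b(z)=P(z)/(z-\lambda)$ is
divisible by the greatest common divisor of $P(z)$ and $P(z+in)$. Hence
$b\equiv P(z+in)R(z)$ modulo $P$, for some polynomial $R$.

Let the $k$th row of $Z$ be $(z+in)^{k-1}R$. Then the last row of $X$ is $b$
and its other rows vanish. Thus $\tr\bar ZX=u_N$, where $u_N$ is the
coefficient of $z^{N-1}$ in the remainder $u$ of $b(z-in)\bar R(z)$ modulo $P$.
Since $(z-in-\lambda)u\equiv P(z-in)\bar R\equiv\bar b$, comparison of degrees
gives
\[
(z-in-\lambda)\frac{u(z)}{P(z)}=\frac1{z-\bar\lambda}+u_N .
\]
At $z=\lambda+in$, the polynomial $b(z-in)$ vanishes to order
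$\mult(\lambda)-1\geq\mult(\lambda+in)$. So $u/P$ is regular there and the left
side vanishes. This gives $u_N=i/(n+2\im\lambda)$, and
\[
Q=\frac{2n}{n+2\im\lambda}<0 .
\]

\end{document}
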